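\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Resonance without revival: the Thue-Morse sequence and the eigenstates of the quantum baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what becomes, in the classical limit, of the Thue-Morse eigenstates found numerically in the quantum baker's map on $K$ qubits. We prove that the Thue-Morse sequence carries a resonance at $-i\sqrt2\lambda\approx-0.935\,i$, where $\lambda$ is the Fouvry-Mauduit constant, and that it does not revive at any fixed multiple of the Ehrenfest time. Its weight in every eigenstate is therefore $o(1/K)$. The probability of finding even a long block of qubits in the Thue-Morse state tends to zero. The same method excludes concentration on periodic orbits of periods $3,4,5,7,13$ and others. The proof reduces the question of revivals to a finite test on the Fourier transform modulo $2^d-1$.
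\end{abstract}

\maketitle

Semiclassical approximations for a chaotic system are usually controlled only up to the Ehrenfest time, while its eigenstates are decided at far longer times. A pattern seen in computed eigenstates, such as the scar of a periodic orbit \cite{Heller}, may thus be permanent, or it may fade as Planck's constant decreases. Permanent patterns are known in models whose quantum motion recurs after a few Ehrenfest times. Cat maps with short periods \cite{FND} and the Walsh-quantized baker's map \cite{AN} have eigenstates with half their weight on a periodic orbit. To show that a pattern fades one must exclude such recurrences, and in this Letter we do so for the usual quantum baker's map.

The classical map sends a point $(q,p)$ of the unit square to $(2q-a,(p+a)/2)$, where $a=\lfloor 2q\rfloor$. Write $e(x)=e^{2\pi ix}$. In dimension $N=2^K$, the quantization of Balazs and Voros \cite{BV} with Saraceno's boundary conditions \cite{Sar} is
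\begin{equation}
B=G_K^{-1}(1\otimes G_{K-1}),\qquad (G_K)_{mx}=N^{-1/2}e\big(-(m+\tfrac12)(x+\tfrac12)/N\big).
\end{equation}
The Ehrenfest time is $K$. We identify integers with binary words and number the places $1,\dots,K$ from the least significant one. In tensor products the more significant qubits are written first. The reversal of a word $a$ is $\tilde a$, and $J|a\rangle=|\tilde a\rangle$. With $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, the normalized Thue-Morse vector is $t_K=|-\rangle^{\otimes K}$. Its components are $(-1)^{\sigma(x)}/\sqrt N$, where $\sigma(x)$ counts the ones in $x$.

Meenakshisundaram and Lakshminarayan \cite{ML} found, for each $K$ they examined, an eigenstate with eigenvalue near $-i$ that is dominated by $t_K$ and by its multifractal Fourier transform. They supported this with the heuristic estimate $Bt_K\approx-i(2\sqrt2/\pi)t_K$. Better adapted bases were given in \cite{LM,ES}. Reference \cite{LM} also reports that the overlap with $t_K$ decreases slowly, roughly as $N^{-0.1}$, and leaves the classical limit open. The rigorous results on eigenstates of $B$ known to us \cite{DNW,Shou} concern most eigenstates, or averages over spectral windows, and use times shorter than $K$. They do not constrain one exceptional state for each $K$.

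Our results apply to every eigenstate. Call a sequence of unit vectors $\phi_K$ \emph{narrow} if $\|(B-e^{i\vartheta_K})\phi_K\|=o(1/K)$ for some real $\vartheta_K$. Any sequence of eigenstates is narrow. Let $u$ be a unit vector on $d$ qubits, and $I$ a block of consecutive places whose length $|I|$ is a multiple of $d$. We write $\Pi^u_I$ for the projector of the qubits in $I$ onto $u\otimes\dots\otimes u$. We prove three statements.

\medskip\noindent
\textbf{(I)} \emph{For each fixed $n\ge0$, as $K\to\infty$,}
\begin{equation}\label{res}
\langle t_K|B^n|t_K\rangle\to(-i)^n\gamma_n,\qquad 0<\gamma_n=A\rho^n+O(\theta^n),
\end{equation}
\emph{where $A>0$ and $0<\theta<\rho=\sqrt2\lambda$. Here $\lambda$ is the Fouvry-Mauduit constant, so that $0.9352<\rho<0.9353$.}

\medskip\noindent
\textbf{(II)} \emph{For every $M$ there are $C,c>0$ such that, for all $K$,}
\begin{equation}\label{norev}
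|\langle t_K|B^n|t_K\rangle|\le Ce^{-cn}\qquad(0\le n\le MK).
\end{equation}

\noindent
\textbf{(III)} \emph{Every narrow sequence satisfies}
\begin{equation}\label{overlap}
|\langle t_K|\phi_K\rangle|^2=o(1/K),
\end{equation}
\emph{and this fails if widths $O(1/K)$ are allowed. Further, let $u$ be the Thue-Morse state $|-\rangle$, or a position state $|x\rangle$ given by a word of primitive period $d$, where $d=4$ or $2^d-1\ge7$ is prime. Then for arbitrarily placed blocks $I_K$,}
\begin{equation}\label{blocks}
\|\Pi^u_{I_K}\phi_K\|\to0\qquad\text{whenever }|I_K|/\log K\to\infty .
\end{equation}

Decay up to the Ehrenfest time would give only $O(1/K)$ in (\ref{overlap}). It would leave room for eigenstates assembled from $O(K)$ iterates of $t_K$, as in \cite{FND,AN}. The main work is therefore beyond that time. Below, $C$ and $c$ denote positive constants that are independent of $K$, of the times, and of the blocks.

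We begin with times up to $K$, for which we use the semiclassical propagator of Saraceno and Voros \cite{SV},
\begin{equation}
B_n=G_K^{-1}(J\otimes G_{K-n}),\qquad 0\le n\le K,
\end{equation}
where $J$ reverses the top $n$ qubits. Let $h\ge0$ and $\delta\ge1$ be integers with $h+3\delta\le K-n$, and put $I_1=(h,h+\delta]$ and $I_2=(h+2\delta,h+3\delta]$. We claim that every vector $\psi$ satisfies
\begin{equation}\label{prop}
\|(B^n-B_n)\psi\|\le CK2^{-\delta}\|\psi\|+2\big(\|\Pi^+_{I_1}\psi\|+\|\Pi^0_{I_2}\psi\|+\|\Pi^1_{I_2}\psi\|\big).
\end{equation}
The three projectors commute and $\|B^n-B_n\|\le2$, so we may assume that all three annihilate $\psi$. Since
\[
B^n-B_n=\sum_{k=0}^{n-1}B^{n-k}(B_k-B^{-1}B_{k+1}),
\]
it suffices to show that $\|(B_k-B^{-1}B_{k+1})\psi\|\le C2^{-\delta}\|\psi\|$.

Put $L=2^{K-k}$ and write $\psi=\sum_a|a\rangle\otimes\psi_a$, with $a$ a word of $k$ digits. Label the components of $\psi_a$ by the half-integers $y\in(0,L)$, and label the position $x$ by $z=(x+\frac12)/2^k\in(0,L)$. Summing a geometric series gives
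\[
(B_k\psi)(z)=\frac i2\big(1+e(z)\big)\,2^{-k/2}\sum_a e(\tilde az)\sum_y\frac{\psi_a(y)}{L\sin(\pi(z-y)/L)},
\]
where a term with $z=y$ is read as a limit. The operator $B^{-1}B_{k+1}=(1\otimes G_{K-1}^{-1})(J\otimes G_{K-k-1})$ obeys the same formula, with $L/2$ for $L$ and with $y$ restricted to the half of $(0,L)$ containing $z$. In the difference the inner sum therefore becomes $g_a(z)=\sum_y\kappa(z,y)\psi_a(y)$, where
\[
\kappa(z,y)=\frac1{L\sin(\pi(z-y)/L)}-\frac{2\cdot\mathbf 1[z,y\text{ in the same half}]}{L\sin(2\pi(z-y)/L)} .
\]
Let $\Delta$ be the distance to $\{0,L/2,L\}$. Within one half the poles at $z=y$ cancel. Every remaining pole is at distance at least $\Delta(z)+\Delta(y)$ from $z-y$. On each pair of halves we thus have
\[
|\partial_z^i\partial_y^j\kappa|\le C(\Delta(z)+\Delta(y))^{-1-i-j}\qquad(i,j\le1).
\]

The conditions on $I_2$ make $\psi_a(y)$ vanish unless $\Delta(y)\ge2^{h+2\delta}$. The condition on $I_1$ makes $\psi_a$ sum to zero on every dyadic interval of length $2^{h+\delta}$. So we may subtract from $\kappa$ and $\partial_z\kappa$ their values at the midpoint of that interval, after which both are at most $C2^{h+\delta}(\Delta(z)+\Delta(y))^{-2}$. The Hilbert-Schmidt bound then gives, uniformly in $0<\eta<1$,
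\[
\sum_a\sum_{j=0}^{L-1}\big(|g_a(j+\eta)|^2+|g_a'(j+\eta)|^2\big)\le C4^{-\delta}\|\psi\|^2 .
\]
Finally write $z=j+\xi$ with $0<\xi<1$, and $g_a(z)=g_a(j+0)+\int_0^1\mathbf 1[\eta<\xi]\,g_a'(j+\eta)\,d\eta$. The matrix $2^{-k/2}e(\tilde a\xi)$ is unitary, so Minkowski's inequality completes the proof of (\ref{prop}).

The resonance can now be computed. For $\psi=t_K$ the right side of (\ref{prop}) is at most $CK2^{-\delta/2}$, so for fixed $n$ we may replace $B^n$ by $B_n$. Put $R_K(p)=\prod_{j=0}^{K-1}|\sin\pi2^jp|$ and $p_m=(m+\frac12)/N$. The product formula of \cite{ML} reads $(G_Kt_K)_m=i^{K-1}(-1)^m\prod_{j<K}\sin\pi2^jp_m$. The sign of $\sin\pi2^jp$ is given by the $j$-th binary digit of $p$, so
\[
(G_Kt_K)_m=i^{K-1}(-1)^{\sigma(m)}R_K(p_m).
\]
All signs therefore cancel in $\langle G_Kt_K|t_n\otimes G_{K-n}t_{K-n}\rangle$, and we obtain the exact formula
\begin{equation}
\langle t_K|B_n|t_K\rangle=(-i)^n\int\mathcal L^n1\,d\nu_{K-n},\qquad
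\mathcal Lf(p)=\frac{\sin\frac{\pi p}2\,f(\frac p2)+\cos\frac{\pi p}2\,f(\frac{p+1}2)}{\sqrt2}.
\end{equation}
Here $\nu_s$ is the momentum distribution of $t_s$, and $\mathcal L^nf(p)=2^{-n/2}\sum_{j<2^n}(R_nf)((p+j)/2^n)$. The autocorrelations of $t_s$ converge \cite{Mahler}, so $\nu_s$ tends weakly on the circle to the Thue-Morse spectral measure $\nu$. As $\mathcal L^n1$ has equal values at $0$ and $1$, the limit (\ref{res}) exists, with $\gamma_n=\int\mathcal L^n1\,d\nu>0$.

Let $\mathcal H$ be the Hardy space of the disc $|y-\frac12|<1$, with orthonormal basis $\epsilon_j=(y-\frac12)^j$. The operator $\mathcal L$ is compact on $\mathcal H$. If $f\ne0$ is nonnegative on $[0,1]$, then $\mathcal L^nf>0$ there for large $n$, because $f$ has finitely many zeros there and at least $2^{n-1}$ of the weights $R_n$ are nonzero. By the Krein-Rutman theorem \cite{KR}, $\mathcal L$ has a simple, strictly dominant eigenvalue $\rho>0$, and $\mathcal L^n1=\rho^nf_*+O(\theta^n)$ with $f_*>0$ on $[0,1]$. Now $\int_0^1\mathcal L^n1\,dp=2^{n/2}\int_0^1R_n\,dp$. The last integral is asymptotic to a positive multiple of $\lambda^n$ \cite{FM}, with $0.66130<\lambda<0.66135$ \cite{AHL}. Hence $\rho=\sqrt2\lambda$, which proves (I).

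The spectral measure of $t_K$ consequently tends to the analytic density $\frac1{2\pi}\sum_{n\in\mathbb Z}\gamma_{|n|}e^{in(\vartheta+\pi/2)}$, whose maximum is at $e^{i\vartheta}=-i$. The modulus $2\sqrt2/\pi$ of \cite{ML} is the value that $\gamma_1$ would have if $\nu$ were Lebesgue measure.

To go beyond time $K$ we compose several operators $B_n$. Let $\Gamma_K=G_K^{-1}J$, and let $S$ shift the qubits cyclically by one place upwards. Then
\begin{equation}\label{factor}
B_n=\Gamma_K\,S^n\,(1\otimes\Gamma_{K-n}^\dagger).
\end{equation}
The bit-reversed Fourier transform $\Gamma_K$ is known to have an efficient matrix product form \cite{CSW,CL}. We use an exact version of that form, with bond space $\mathcal H$. For words $a,b$ of $\ell\ge1$ digits set
\begin{equation}\label{A}
(A^{ba}f)(y)=2^{-\ell/2}e(\tilde ay')f(y'),\qquad y'=(b+y)/2^\ell .
\end{equation}
Substitution shows that $A^{ba}=A^{b'a'}A^{b''a''}$ if $a,b$ are split into lower parts $a',b'$ and upper parts $a'',b''$. It also shows that $\langle b|\Gamma_K|a\rangle=(A^{ba}f_{1/2})(\frac12)$, where $f_\eta(y)=e(\eta y)$.

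For $y$ in the closed disc we have $|y'-\frac12|\le\frac34$. The $2^\ell\times2^\ell$ matrix $(A^{ba}\epsilon_j)(y)$ is a unitary Fourier matrix between two diagonal matrices, so its norm is at most $e^{2\pi}(3/4)^j$. Hence each $A^{ba}$ is of trace class, and
\begin{equation}\label{bdd}
\Big\|\sum_{a,b}|b\rangle\langle a|\otimes A^{ba}\Big\|\le2e^{2\pi}\qquad\text{for every }\ell.
\end{equation}
The same bound holds for $\sum|a\rangle\langle b|\otimes\bar A^{ba}$, where the bar conjugates matrix elements in the basis $\epsilon_j$.

The trace of a holomorphic weighted composition operator $f\mapsto w\cdot(f\circ g)$, with $g$ mapping the closed disc into its interior, is $w(y_*)/(1-g'(y_*))$, where $y_*$ is the fixed point of $g$ \cite{Ruelle}. In (\ref{A}) the fixed point is $b/(2^\ell-1)$, so
\begin{equation}\label{trace}
(\mathcal C_\ell)_{ba}:=\operatorname{tr}A^{ba}=\frac{2^{-\ell/2}}{1-2^{-\ell}}\;e\Big(\frac{\tilde ab}{2^\ell-1}\Big).
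\end{equation}
Closing the chain of qubits into a ring thus changes the modulus of the Fourier transform to $2^\ell-1$.

Let $\mathcal N_\ell$ be the span of $|0\rangle^{\otimes\ell}$, $|1\rangle^{\otimes\ell}$ and $|+\rangle^{\otimes\ell}$. By (\ref{trace}), both $\mathcal C_\ell$ and $\mathcal C_\ell^\dagger$ preserve $\mathcal N_\ell$, and hence also its orthogonal complement $\mathcal E_\ell$. The latter consists of the functions on $\mathbb Z/(2^\ell-1)$ that vanish at $0$ and have sum zero. On $\mathcal E_\ell$, the matrix $\mathcal C_\ell$ is a positive multiple of the unitary operator $U_\ell=FJ$, where $F$ is the Fourier transform with kernel $(2^\ell-1)^{-1/2}e(xy/(2^\ell-1))$. Let $\pi_\ell$ be the projector onto $\mathcal E_\ell$. We call a unit vector $u$ on $d$ qubits \emph{non-recurrent} if
\begin{equation}\label{test}
U_d^k\,\pi_du\notin\mathbb C\,\pi_du\qquad\text{for all }k\ge1 .
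\end{equation}
In particular $u\notin\mathcal N_d$.

This finite test controls arbitrarily long chains. Fix a non-recurrent $u$, and let $v$ be one of $u$, $|0\rangle^{\otimes d}$, $|1\rangle^{\otimes d}$, $|+\rangle^{\otimes d}$. By a tensor we mean a family $X=(X^a)$ of trace-class operators on a Hilbert space, indexed by $d$-digit words. The vectors $u$ and $v$ are tensors on $\mathbb C$. A layer $\Gamma$ or $\Gamma^\dagger$ acts on tensors by
\[
(\Phi X)^b=\sum_aA^{ba}\otimes X^a,\qquad(\Phi^\dagger X)^a=\sum_b\bar A^{ba}\otimes X^b .
\]
Let $[X]_\ell$ be the vector on $d\ell$ qubits with components $\operatorname{tr}(X^{a_1}\cdots X^{a_\ell})$, where $a_1$ is the lowest group of $d$ digits. By (\ref{trace}),
\begin{equation}\label{ring}
[\Phi X]_\ell=\mathcal C_{d\ell}[X]_\ell,\qquad[\Phi^\dagger X]_\ell=\mathcal C_{d\ell}^\dagger[X]_\ell .
\end{equation}
Let $\Omega$ be any product of layers in which the factors $\Phi$ outnumber the factors $\Phi^\dagger$ by $k\ge1$. Our central claim is that
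\begin{equation}\label{gap}
T=\sum_b\bar v_b\,(\Omega u)^b\quad\text{has spectral radius less than }1 .
\end{equation}

Suppose it does not. Let $\Omega^\dagger$ be the product in reverse order with $\Phi$ and $\Phi^\dagger$ exchanged, and put $X=\Omega^\dagger v$. Complete $u_0=u$ to an orthonormal basis $u_0,u_1,\dots$ and set $X_j=\sum_a\overline{u_j(a)}X^a$. Then $X_0$ is $\bar T$ with its tensor factors in reverse order. For a string $w$ of indices $j$, let $X_w$ be the corresponding product. Applying (\ref{bdd}) once for each layer gives
\begin{equation}\label{sq}
\sum_{|w|=\ell}\|X_w\beta\|^2\le C\|\beta\|^2\qquad\text{for all }\ell\text{ and }\beta.
\end{equation}
So $X_0$ is compact, has bounded powers, and has spectral radius one. It therefore has a semisimple eigenvalue $\mu$ with $|\mu|=1$. Choose a right eigenvector $\beta$ and a left eigenfunctional $\alpha$ with $\alpha(\beta)=1$.

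If $w$ begins and ends with nonzero indices, the $n+1$ strings $0^iw0^{n-i}$ are distinct. Then (\ref{sq}) gives $(n+1)|\alpha(X_w\beta)|^2\le C$ for all $n$. It follows that $\alpha(X_w\beta)=0$ for every $w$ containing a nonzero index. Let $\mathcal M_0$ be the closed span of these vectors $X_w\beta$, and let $\mathcal M=\mathcal M_0+\mathbb C\beta$. Both spaces are invariant under all $X^a$, and $\beta\notin\mathcal M_0$. On the line $\mathcal M/\mathcal M_0$, the operator $X^a$ acts as the number $\mu u_a$. Consequently the tensor $Y=\Omega X=\Omega\Omega^\dagger v$ induces $\mu\,\Omega u$ on a quotient of two invariant subspaces, namely the tensor products of $\mathcal M$ and $\mathcal M_0$ with the bond spaces of $\Omega$.

On $\mathcal E_{d\ell}$ the layers of $\Omega\Omega^\dagger$ cancel up to a scalar. So (\ref{ring}) gives $[Y]_\ell\in\mathbb Cv^{\otimes\ell}+\mathcal N_{d\ell}$ for all $\ell$. Let $\omega$ be any linear functional on $d$ qubits that vanishes on $\mathbb Cv+\mathcal N_d$, and put $Q=\sum_b\omega_bY^b$. Then
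\[
\operatorname{tr}Q^\ell=\omega^{\otimes\ell}([Y]_\ell)=0\qquad(\ell\ge1).
\]
A trace-class operator has spectral radius zero exactly when all its powers are traceless, by Lidskii's theorem and the Fredholm determinant \cite{Simon}. Thus $\|Q^\ell\|^{1/\ell}\to0$. This property passes to the induced operator $\mu\sum_b\omega_b(\Omega u)^b$, which is therefore traceless. As $\omega$ was arbitrary, $[\Omega u]_1\in\mathbb Cv+\mathcal N_d$. Applying $\pi_d$ and (\ref{ring}) gives $U_d^k\pi_du\in\mathbb C\pi_dv\subset\mathbb C\pi_du$. This contradicts (\ref{test}) and proves (\ref{gap}).

We next show that the states in (III) pass the test, taking $u=t_7$ for the Thue-Morse state. Suppose first that $P=2^d-1\ge7$ is prime. Put $\zeta=e(1/P)$ and $\varpi=\zeta-1$. Recall that $\mathbb Z[\zeta]/(\varpi)=\mathbb Z/P$ and that $\varpi^{P-1}$ divides $P$. Complementing a word negates it modulo $P$, and shifting it cyclically doubles it. So $F$ and $J$ both preserve the following two classes of functions:
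\begin{itemize}
\item odd functions, for which we put $r=1$;
\item for $d=7$, odd functions with $f(2x)=f(x)$, for which we put $r=7$.
\end{itemize}
If $f$ is in one of these classes and has values in $\mathbb Z[\zeta]$, its symmetries give $\sum_xx^jf(x)\equiv0\pmod P$ for $0\le j<r$. Expand $\zeta^{\tilde xy}=(1+\varpi)^{\tilde xy}$ binomially. We find that $D=\varpi^{-r}\sqrt P\,U_d$ preserves the $\mathbb Z[\zeta]$-valued functions of the class, and that
\[
(Df)(y)\equiv\frac{y^r}{r!}\sum_x\tilde x^{\,r}f(x)\pmod\varpi .
\]
By induction, for every $k\ge1$ the function $D^kf$ is congruent to a nonzero multiple of $y^r$, provided that
\begin{equation}\label{two}
\sum_x\tilde x^{\,r}f(x)\not\equiv0\quad\text{and}\quad\sum_x(x\tilde x)^r\not\equiv0\pmod\varpi .
\end{equation}

For a periodic orbit with word $x$ take $f=|x\rangle-|{-x}\rangle$, which is twice the odd part of $\pi_d|x\rangle$. The first sum in (\ref{two}) is $2\tilde x$. Expanding in binary digits shows that the second is $2^{d-2}(P^2+d\,2^{d-1})$ modulo $P$. Neither vanishes. So $D^kf$ is nonzero at all $P-1>2$ nonzero points, and it is not proportional to $f$. This gives (\ref{test}).

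For the Thue-Morse state $P=127$, and $\pi_7t_7$ is proportional to $f(x)=(-1)^{\sigma(x)}$, $1\le x\le126$. From $\sum_{x=0}^{127}(-1)^{\sigma(x)}e^{xz}=\prod_{j=0}^6(1-e^{2^jz})$, the first sum in (\ref{two}) is $-7!\,2^{21}\not\equiv0$.

For the second sum, note that $\tilde x^7\equiv x^7$ whenever $\tilde x$ is a cyclic shift of $x$. Up to complementation a word has at most three ones. Its reversal fails to be a cyclic shift only if there are three ones with distinct cyclic gaps, which must be $1,2,4$. The exceptions are thus the shifts of $11=0001011$ and $13=0001101$, which reversal exchanges, and their negatives. Since $\sum_xx^{14}\equiv0$,
\[
\sum_x(x\tilde x)^7\equiv-14\,(11^7-13^7)^2\pmod{127}.
\]
This is nonzero, because the seventh roots of unity modulo $127$ are the powers of $2$, and $13$ is not a shift of $11$. Hence $D^kf$ takes $18$ nonzero values modulo $\varpi$, while a multiple of $f$ takes at most two. So $t_7$ is non-recurrent.

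For period four, let $\chi$ be the character modulo $5$ with $\chi(2)=i$. On $\mathbb Z/15$ put $g_0=\chi\,\mathbf 1[3\mid x]/2$ and $g_1=\chi\,\mathbf 1[3\nmid x]/\sqrt8$. On their supports $x\tilde x$ is respectively $1$ and $3$ modulo $5$, so $Jg_0=\bar g_0$ and $Jg_1=-i\bar g_1$. Factoring $F$ over the moduli $3$ and $5$ shows that $U_4$ preserves the span of $g_0,g_1$, where up to a phase it equals
\[
\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\\ \sqrt2&-1\end{pmatrix}\begin{pmatrix}1&0\\0&-i\end{pmatrix}.
\]
For this matrix $\operatorname{tr}^2/\det=2/3$ is not an algebraic integer, so the ratio of its eigenvalues is not a root of unity. All its positive powers then have the same eigenvectors, and neither $g_0$ nor $g_1$ is among them. Each word of primitive period four projects onto a nonzero multiple of $g_0$ or $g_1$, and (\ref{test}) follows.

We now return to the baker's map. In a step $B_n$ call a block \emph{upper} if it lies in the top $n$ places, and \emph{lower} if it lies in the other $K-n$. In either case (\ref{factor}) moves it by $n$ places modulo $K$. Suppose that during $m$ steps a block $I$ is always upper or lower, is upper at least once, and ends at $I'$. Then, for $u$ and $v$ as above,
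\begin{equation}\label{block}
\|\Pi^v_{I'}B_{n_m}\cdots B_{n_1}\Pi^u_I\|\le Ce^{-c|I|},
\end{equation}
with constants depending only on $m$ and $u$.

To see this, split the words in $\langle b|\Gamma_K|a\rangle=(A^{ba}f_{1/2})(\frac12)$ into the parts below, inside and above the block. Equation (\ref{A}) gives
\[
\langle b|\Gamma_K|a\rangle=W'_{b'a'}\,(A^{b''a''}f_\eta)(\xi)\,W'''_{b'''a'''} .
\]
Here $W'$ and $W'''$ are unitary Fourier matrices, $\xi\in[0,1]$ depends only on $b'$, and $\eta\in[0,1]$ depends only on $a'''$. Expand $f_\eta$, and the evaluation at $\xi$, in the basis $\epsilon_j$. This yields
\[
\Gamma_K=\sum_{i,j}Z_{ij}\otimes O_{ij},\qquad (Z_{ij})_{ba}=\langle\epsilon_i|A^{ba}|\epsilon_j\rangle,\qquad\|O_{ij}\|\le2^{-i}\frac{(2\pi)^j}{j!},
\]
where $Z_{ij}$ acts on the block and $O_{ij}$ on the other qubits.

Insert this expansion or its adjoint for every factor of (\ref{factor}) that acts on the block. An upper step contributes a layer $\Phi$ and a lower step contributes $\Phi\Phi^\dagger$, so the resulting product $\Omega$ has $k\ge1$. Between the two projectors, each product of matrices $Z_{ij}$ and their adjoints becomes a matrix element of $T^{|I|/d}$. The left side of (\ref{block}) is thus at most $(2e^{2\pi})^{2m}\|T^{|I|/d}\|$. Only finitely many $\Omega$ occur for a given $m$, so (\ref{gap}) proves (\ref{block}).

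To compare a product of steps with a power of $B$, put $\psi_i=B_{n_i}\cdots B_{n_1}\psi_0$. Telescoping gives
\begin{equation}\label{tele}
\|B^{n_1+\dots+n_m}\psi_0-\psi_m\|\le\sum_{i=1}^m\|(B^{n_i}-B_{n_i})\psi_{i-1}\| .
\end{equation}

For (II) we may take $K$ large and $n\ge1$. Let $\psi_0=t_K$, and divide $n$ into $m=\lceil2n/K\rceil$ nearly equal parts $n_i\le\lceil K/2\rceil$. If $m>1$, each part is at least $\lfloor K/4\rfloor$. Any block $I'\subset(0,n_i]$ was upper in step $i$. When we trace it back, each earlier step cuts it at most once. It therefore contains a sub-block of length at least $|I'|/m-7$ to which (\ref{block}) applies with $u=t_7$. Hence
\[
\|\Pi^v_{I'}\psi_i\|\le Ce^{-c|I'|}\qquad(v=0,1,+,-).
\]
Now use (\ref{prop}) with $h=0$ and $\delta=\lfloor K/12\rfloor$. It shows that (\ref{tele}) is at most $Ce^{-cK}$. Also $|\langle t_K|\psi_m\rangle|\le\|\Pi^-_{(0,n_m]}\psi_m\|\le Ce^{-cn_m}$. Since $m$ is bounded in terms of $M$, this proves (II).

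For (\ref{overlap}), let $\Lambda=\sum_{n\in\mathbb Z}\gamma_{|n|}$. By (I), (II) and dominated convergence, $\sum_{|n|<MK}|\langle t_K|B^n|t_K\rangle|\to\Lambda$ for every integer $M\ge1$. The limit does not depend on $M$. Let $\mu_K$ be the spectral measure of $t_K$. Testing it against the Fej\'er kernel shows that, for large $K$, every arc of length $\varepsilon=1/MK$ has mass at most $C_0\Lambda\varepsilon$, where $C_0$ is absolute. The Cauchy-Schwarz inequality and a sum over such arcs give
\[
|\langle t_K|\phi_K\rangle|^2\le\big(\|(B-e^{i\vartheta_K})\phi_K\|^2+\varepsilon^2\big)\int\frac{d\mu_K(z)}{|z-e^{i\vartheta_K}|^2+\varepsilon^2}\le\frac{C_1\Lambda}{MK}
\]
for large $K$, with $C_1$ absolute. As $M$ is arbitrary, (\ref{overlap}) follows.

The condition on the width is sharp. Take $\Psi=\sum_{|n|\le K}\cos(\pi n/2K)\,(iB)^nt_K$. Statements (I) and (II) give $\|\Psi\|^2\sim\Lambda K$, $\langle t_K|\Psi\rangle\to\Lambda$ and $\|(B+i)\Psi\|^2=O(1/K)$. After normalization, $\Psi$ has width $O(1/K)$ and Thue-Morse weight asymptotic to $\Lambda/K$.

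We prove (\ref{blocks}) for every non-recurrent $u$. For the Thue-Morse state, shorten the block to a multiple of seven and take $u=t_7$. Let $I=(h,h+\ell]$ and $\Pi=\Pi^u_I$. Fix $M$, and let $\delta$ be the largest multiple of $d$ with $3(M+1)\delta\le\ell$. For $1\le j\le M$ divide the time $jK$ as
\[
n_1=K-h-3\delta,\qquad n_2=\dots=n_j=K-3\delta,\qquad n_{j+1}=h+3j\delta .
\]
For $i\le j$, the part $(h+3i\delta,h+\ell]$ of $I$ is upper in each of the first $i$ steps, and it then occupies $(0,\ell-3i\delta]$. In the last step the remaining part is lower and returns to its original places.

Apply (\ref{tele}) to a unit vector $\psi_0$ in the range of $\Pi$. In the first step use (\ref{prop}) with offset $h$. The projector terms are $O(e^{-c\delta})$ because $u\notin\mathcal N_d$. In the later steps use offset $0$, and these terms are $O(e^{-c\delta})$ by (\ref{block}). Finally, (\ref{block}) with $v=u$, applied to the part that has returned, bounds $\|\Pi\psi_{j+1}\|$. Altogether
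\begin{equation}
\|\Pi B^{jK}\Pi\|\le CKe^{-c\ell}\qquad(1\le j\le M),
\end{equation}
which tends to zero if $\ell/\log K\to\infty$.

The $M+1$ vectors $(e^{-i\vartheta_K}B)^{jK}\Pi\phi_K$, $0\le j\le M$, are therefore asymptotically orthogonal. Each has norm at most one, and by narrowness each has inner product $\|\Pi\phi_K\|^2+o(1)$ with $\phi_K$. Summing them gives $(M+1)\|\Pi\phi_K\|^2\le\sqrt{M+1}+o(1)$. As $M$ is arbitrary, the proof of (III) is complete.

The trial functions of \cite{ML}, both for the Thue-Morse state and for the family of $K$ scarred states, lie in $\mathcal W+G_K^{-1}\mathcal W$. Here $\mathcal W$ is spanned by the products of $|\pm\rangle$ with at most two factors $|+\rangle$. This whole space becomes orthogonal to every eigenstate. Indeed, each such product is in the Thue-Morse state on one of three fixed thirds of the chain, so (\ref{blocks}) disposes of $\mathcal W$. Time reversal, $\phi\mapsto\overline{G_K\phi}$, maps eigenstates to eigenstates and disposes of $G_K^{-1}\mathcal W$. The two spaces have dimension $O(K^2)$, and they are asymptotically orthogonal by (\ref{block}) for the single step $B_K=\Gamma_K$. The conclusion therefore holds for their sum.

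For periodic orbits, take $I_K$ at the top of the chain in (\ref{blocks}). The position probability of any eigenstate within distance $\varepsilon_K$ of an orbit listed in (III) then tends to zero, provided $\varepsilon_K$ decreases faster than every power of $1/\log N$. This includes neighbourhoods far wider than the scale $N^{-1/2}$ of a scar.

The Thue-Morse states are thus a finite-size manifestation of a resonance. Its lifetime $1/(1-\rho)\approx15$ exceeds the values $K\le13$ examined in \cite{ML}, which suggests why they appear so clearly there. Several questions remain. We obtain no rate in (\ref{overlap}). In particular the power law reported in \cite{LM} is not proved, although its exponent is close to $-\log_2\rho\approx0.097$. Nor do we decide whether exact eigenstates stay multifractal through some other mechanism, or whether they all equidistribute. The test (\ref{test}) can be posed for any period. It fails for the fixed point and for the period-two orbit, since $\mathcal E_1=0$ and $\dim\mathcal E_2=1$, and these two orbits carry the most prominent scars in \cite{ML}.

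\begin{thebibliography}{99}
\bibitem{Heller} E. J. Heller, Phys. Rev. Lett. \textbf{53}, 1515 (1984).
\bibitem{FND} F. Faure, S. Nonnenmacher, and S. De Bi\`evre, Commun. Math. Phys. \textbf{239}, 449 (2003).
\bibitem{AN} N. Anantharaman and S. Nonnenmacher, Ann. Henri Poincar\'e \textbf{8}, 37 (2007).
\bibitem{BV} N. L. Balazs and A. Voros, Ann. Phys. (N.Y.) \textbf{190}, 1 (1989).
\bibitem{Sar} M. Saraceno, Ann. Phys. (N.Y.) \textbf{199}, 37 (1990).
\bibitem{ML} N. Meenakshisundaram and A. Lakshminarayan, \emph{Multifractal eigenstates of quantum chaos and the Thue-Morse sequence}, arXiv:nlin/0412042.
\bibitem{LM} A. Lakshminarayan and N. Meenakshisundaram, \emph{Using the Hadamard and related transforms for simplifying the spectrum of the quantum baker's map}, arXiv:nlin/0603002.
\bibitem{ES} L. Ermann and M. Saraceno, \emph{Generalized quantum baker maps as perturbations of a simple kernel}, arXiv:nlin/0606021.
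\bibitem{DNW} M. Degli Esposti, S. Nonnenmacher, and B. Winn, Commun. Math. Phys. \textbf{263}, 325 (2006).
\bibitem{Shou} L. Shou, \emph{Eigenstates and spectral projection for quantized baker's map}, arXiv:2306.04908.
\bibitem{SV} M. Saraceno and A. Voros, Physica D \textbf{79}, 206 (1994).
\bibitem{Mahler} K. Mahler, J. Math. and Phys. \textbf{6}, 158 (1927).
\bibitem{KR} M. G. Krein and M. A. Rutman, Uspekhi Mat. Nauk \textbf{3}(1), 3 (1948).
\bibitem{FM} E. Fouvry and C. Mauduit, Math. Ann. \textbf{305}, 571 (1996).
\bibitem{AHL} C. Aistleitner, R. Hofer, and G. Larcher, \emph{On parametric Thue-Morse sequences and lacunary trigonometric products}, arXiv:1502.06738.
\bibitem{CSW} J. Chen, E. M. Stoudenmire, and S. R. White, PRX Quantum \textbf{4}, 040318 (2023).
\bibitem{CL} J. Chen and M. Lindsey, \emph{Direct interpolative construction of the discrete Fourier transform as a matrix product operator}, arXiv:2404.03182.
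\bibitem{Ruelle} D. Ruelle, Invent. Math. \textbf{34}, 231 (1976).
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, Providence, 2005), Chap. 3.
\end{thebibliography}

\end{document}
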